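\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}

\title{A short proof of the existence of four\\
$n$-ejection-collision orbits in the RTBP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
In the planar circular restricted three-body problem, an $n$-ejection-collision
($n$-EC) orbit leaves a primary and falls back on it after $n$ maxima of the
distance. M-Seara, Oll\'e, Rodr\'iguez and Soler proved that there are four such
orbits for every $\mu\in(0,1)$ and $n\ge1$ when the Jacobi constant is
$C=3\mu+Ln^{2/3}(1-\mu)^{2/3}$ and $L$ exceeds an absolute constant. We give a
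short proof of this theorem. It rests on the exact equation for the sidereal
angular momentum and on the fact that the map describing one revolution is close
to the identity. The same argument shows that none of the four orbits collides
before its $n$-th minimum, covers the Hill problem, and, with a small addition,
shows that any constant larger than $2^{2/3}$ is admissible when $n$ is large.

\section{Introduction}

We consider the planar circular restricted three-body problem (RTBP), with
primaries $P_1$ and $P_2$ of masses $1-\mu$ and $\mu$ and with Jacobi constant
$C$. Our subject is the $n$-EC orbits of $P_1$ (Definition~\ref{def}). Since
$\mu$ ranges over $(0,1)$, $P_1$ may be the heavier or the lighter body.

The main result, Theorem~\ref{main}, is due to M-Seara, Oll\'e, Rodr\'iguez and
Soler \cite[Theorem~1]{MORS}. It gives four $n$-EC orbits for
$C=3\mu+Ln^{2/3}(1-\mu)^{2/3}$ and $L\ge\hat L$, where $\hat L$ depends on
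neither $\mu$ nor $n$. This uniformity is the difficult part. To obtain it, they
compute the fundamental matrix of the variational equations along a rotating
Kepler orbit and construct the perturbed orbit by a contraction argument in a
norm weighted by $n$. They then expand the orbit, the time of its $n$-th minimum
and the angular momentum at that time \cite[Section~7, Appendices~B and~C]{MORS}.

We keep two ideas of \cite{MORS}: the scaling of the Levi-Civita variables, and
the detection of a collision by the vanishing of an angular momentum at a minimum
of the distance. The steps listed above are replaced by two observations.
\begin{enumerate}
\item The \emph{sidereal} angular momentum about $P_1$ changes only through the
tidal torque of $P_2$. Its derivative contains the whole small factor of the
problem explicitly. After division by this factor, the orbit is needed only to
order zero, where it is a harmonic oscillation.
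\item One revolution is described by a map $\mathrm{id}+\epsilon X$, with
$n\epsilon=L^{-3/2}$. By the chain rule its first $n$ iterates are $C^1$ close to
the identity, uniformly in $n$.
\end{enumerate}
The angular momentum after $n$ revolutions is therefore a sum of $n$ almost equal
terms, and the only integral to be computed is
$\int_0^\pi\sin^6\tau\,d\tau$. A second difference of the same sum excludes
collisions at the earlier minima.

Among the earlier analytical results, the case $n=1$ was treated by Llibre
\cite{Ll}, Lacomba and Llibre \cite{LL}, and Chenciner and Llibre \cite{CL}.
Oll\'e, Rodr\'iguez and Soler \cite{ORS2} treated every $n$ for small $\mu$. The
use of a return map of the regularized flow for large $C$ goes back to Conley
\cite{Co} and was applied to collisions in \cite{CL}. Integrating the derivative
of a first integral along the unperturbed orbit is the classical device of
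averaging and of the Poincar\'e--Melnikov method. In other regimes, collision
orbits have been obtained by Floer theory \cite{FZ,Ru} and from the invariant
manifolds of infinity \cite{GLS}; these results do not count the $n$-EC orbits.
On the computational side, the families and their bifurcations are explored in
\cite{ORS1,MORS}, and \cite{CKM,AM} give computer assisted proofs for orbits
joining the two primaries.

Section~2 sets up the equations and Section~3 states the results.
Theorem~\ref{main} is proved in Section~4, using only Levi-Civita's
regularization, the smooth dependence of solutions of ODE on data and parameters,
and the Implicit Function Theorem. Sections~5 and~6 are complements, on the size
of $\hat L$ and on the Hill problem.

\section{The planar RTBP and its regularization}

Let $(x,y)$ be synodical coordinates, with $P_1=(\mu,0)$ and $P_2=(\mu-1,0)$, and
put $z=x-\mu+iy$. We write gradients as complex numbers. The equation of motion
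and the Jacobi integral are
\[
\frac{d^2z}{dt^2}+2i\frac{dz}{dt}=\nabla\Omega,\qquad
C=2\Omega-\Big|\frac{dz}{dt}\Big|^2,
\]
where, with the normalization of \cite{MORS},
\[
\Omega=\frac{(1-\mu)|z|^2+\mu|1+z|^2}{2}+\frac{1-\mu}{|z|}+\frac{\mu}{|1+z|}
=\frac{3\mu}{2}+\frac{|z|^2}{2}+\frac{1-\mu}{|z|}+\mu G(z).
\]
Here $G$ is the tidal potential. From
$|1+z|^{-1}=(1+z)^{-1/2}(1+\bar z)^{-1/2}$ we get
\begin{equation}\label{G}
G(z)=\frac1{|1+z|}-1+\re z=\frac14|z|^2+\frac34\re z^2+\cO(|z|^3).
\end{equation}

We use Levi-Civita's regularization in its classical form (\cite{LC},
\cite[Chapter~3]{Sz}). The change $z=\zeta^2$, $dt=4|\zeta|^2ds$ takes the
solutions with Jacobi constant $C$ to the solutions of
\begin{equation}\label{LCeq}
\frac{d^2\zeta}{ds^2}+8i|\zeta|^2\frac{d\zeta}{ds}=\nabla\Pi,\qquad
\Big|\frac{d\zeta}{ds}\Big|^2=2\Pi,\qquad
\Pi=4|\zeta|^2\Big(\Omega-\frac C2\Big).
\end{equation}
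This system is regular at $\zeta=0$, and ejections from and collisions with $P_1$
correspond to passages through that point.

As in \cite{MORS}, write $C=3\mu+K(1-\mu)^{2/3}$ and scale by
\[
\zeta=\sqrt a\,w,\qquad \tau=2\sqrt{C-3\mu}\;s,\qquad\text{with}\quad
a=\frac{2(1-\mu)^{1/3}}{K},\quad \epsilon=K^{-3/2}.
\]
Then
\[
\frac{\Pi}{8(1-\mu)}=\frac{1-|w|^2}{2}+2\epsilon^2|w|^6+\mu\epsilon^2W(w,a),
\qquad W(w,a)=\frac{4|w|^2G(aw^2)}{a^2},
\]
and, with a dot for $d/d\tau$, equation \eqref{LCeq} becomes
\begin{equation}\label{ode}
\ddot w+w=-8i\epsilon|w|^2\dot w+12\epsilon^2|w|^4w+\mu\epsilon^2\nabla W(w,a).
\end{equation}
We will use the following properties.
\begin{enumerate}
\item By \eqref{G}, $W$ is real analytic in $(w,a)$ for $|a||w|^2<1$, including
$a=0$, and
\begin{equation}\label{W0}
W(re^{i\varphi},0)=r^6(1+3\cos4\varphi).
\end{equation}
\item If $w(\tau)$ solves \eqref{ode}, so do $-w(\tau)$ and
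$\overline{w(-\tau)}$. The first gives the same orbit of the RTBP. The second
gives its mirror image in the $x$ axis, with time reversed.
\item The energy relation in \eqref{LCeq} gives $|\dot w|=1$ when $w=0$. Hence
the ejection orbits are the solutions whose initial value $(w,\dot w)$ is
\[
q(\theta)=(0,e^{i\theta})\in\mathbb C^2 .
\]
They are parametrized by the \emph{ejection angle} $\theta$ modulo $\pi$.
\end{enumerate}

\section{$n$-EC orbits and main theorems}

\begin{definition}\label{def}
An \emph{$n$-EC orbit} is an orbit that starts with an ejection from $P_1$, ends
with a collision with $P_1$, has no collision in between, and along which the
distance to $P_1$ has exactly $n$ relative maxima.
\end{definition}

\begin{theorem}[\cite{MORS}]\label{main}
There is a constant $\hat L$ such that, for all $L\ge\hat L$, $\mu\in(0,1)$ and
$n\ge1$, the RTBP has exactly four $n$-EC orbits with Jacobi constant
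$C=3\mu+Ln^{2/3}(1-\mu)^{2/3}$. Among them,
\begin{itemize}
\item two are symmetric with respect to the $x$ axis;
\item the other two are exchanged by the reflection in the $x$ axis.
\end{itemize}
\end{theorem}

The proof shows that the ejection angles are $\theta_m=m\pi/4+\cO(1/L)$,
$m=0,1,2,3$, and that they depend smoothly on $(L,\mu)$. The even values of $m$
give the symmetric families, called $\alpha_n$ and $\gamma_n$ in \cite{MORS}, and
the odd values give $\beta_n$ and $\delta_n$.

For the Hill problem, the computations in \cite[Section~8]{MORS} place the first
bifurcation near $L=2^{2/3}$. Our method reaches this value as $n\to\infty$.

\begin{theorem}\label{second}
For every $L_0>2^{2/3}$ there is an $n_0$ such that the conclusion of
Theorem~\ref{main} holds for all $L\ge L_0$, $\mu\in(0,1)$ and $n\ge n_0$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

For the moment we regard $\epsilon$, $a$ and $\mu$ as independent parameters in
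\eqref{ode}, and we denote its flow by $\Phi_\tau$. Let $\cN$ be the set of
points $p=(w,\dot w)\in\mathbb C^2$ at distance at most $1/4$ from the circle
$q(\mathbb R)$. On $\cN$ we have $|w|\le1/4$ and $|\dot w|\ge3/4$.

\subsection*{The angular momentum}

Define
\[
h=\re(\bar w\dot w)=\frac12\frac{d}{d\tau}|w|^2,\qquad
M=\im(\bar w\dot w)+2\epsilon|w|^4 .
\]
Up to a constant factor, $M$ is the sidereal angular momentum about $P_1$.

\begin{lemma}\label{lemM}
Along the solutions of \eqref{ode},
\begin{equation}\label{torque}
\dot M=\mu\epsilon^2\,\partial_\varphi W,\qquad\text{where }
\partial_\varphi W=\im(\bar w\nabla W).
\end{equation}
Moreover, if $0\le\epsilon\le1$, then at a point of $\cN$ with $h=0$ we have
$M=0$ if and only if $w=0$.
\end{lemma}

\begin{proof}
By \eqref{ode}, the derivative of $\im(\bar w\dot w)$ is
$\im(\bar w\ddot w)=-8\epsilon|w|^2h+\mu\epsilon^2\partial_\varphi W$. The
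derivative of $2\epsilon|w|^4$ is $8\epsilon|w|^2h$, and \eqref{torque} follows.
If $h=0$, then $\bar w\dot w$ is purely imaginary, so on $\cN$ we have
$|M|\ge|w|\,(|\dot w|-2|w|^3)\ge|w|/2$. Conversely, $w=0$ gives $M=0$.
\end{proof}

\subsection*{One revolution}

\begin{lemma}\label{lemF}
There are $\epsilon_0>0$ and smooth functions $T$, $X$, $B$ of
$(p,\epsilon,a,\mu)\in\cN\times[0,\epsilon_0]^2\times[0,1]$ such that the map
$F(p)=-\Phi_{T(p)}(p)$ has the following properties.
\begin{itemize}
\item[(a)] If $h(p)=0$, then $h(F(p))=0$. Along the solution starting at $p$, the
function $|w|$ has strict minima at $\tau=0$ and $\tau=T(p)$, and between them it
first increases strictly and then decreases strictly.
\item[(b)] $F(p)=p+\epsilon X(p)$ and $M(F(p))=M(p)+\mu\epsilon^2B(p)$.
\item[(c)] For $\epsilon=a=0$,
\[
X(q(\theta))=-\pi q'(\theta),\qquad
B(q(\theta))=b(\theta):=-\frac{15\pi}{4}\sin4\theta .
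\]
\end{itemize}
\end{lemma}

\begin{proof}
For $\epsilon=0$ the equation is $\ddot w+w=0$. Thus $\Phi_\pi(p)=-p$, and
$\dot h=|\dot w|^2-|w|^2\ge1/2$ on $\cN=-\cN$. By the Implicit Function Theorem
and the compactness of $\cN\times[0,1]$, for small $\epsilon$ and $a$ the
equation
\[
h(\Phi_T(p))=h(p)
\]
has a unique solution $T$ near $\pi$. It is smooth in all the variables and
equals $\pi$ for $\epsilon=0$. As $h$ is even, $h\circ F=h$.

(a) If $h(p)=0$ and $\epsilon=0$, then
$h(\Phi_\tau(p))=\frac12\dot h(p)\sin2\tau$. This function has exactly three
zeros in $[-1,\pi+1]$, all simple. The same is then true for small $\epsilon$,
uniformly in $p$ and $\mu$, with the same signs between the zeros. The first and
last zeros are $0$ and $T(p)$, which proves (a).

(b) The map $F$ is smooth and equals the identity for $\epsilon=0$, so
$X=(F-\mathrm{id})/\epsilon$ extends smoothly to $\epsilon=0$. By \eqref{torque},
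the second identity holds with the smooth function
\[
B(p)=\int_0^{T(p)}\partial_\varphi W(w(\tau),a)\,d\tau,
\]
where $w(\tau)$ is the solution starting at $p$.

(c) For $\epsilon=a=0$ the solution starting at $q(\theta)$ is
$e^{i\theta}\sin\tau$, and \eqref{W0} gives
\[
B(q(\theta))=-12\sin4\theta\int_0^\pi\sin^6\tau\,d\tau=b(\theta).
\]
At $\epsilon=0$ we have $X=\partial_\epsilon F$. Since $\mu$ enters \eqref{ode}
only through $\mu\epsilon^2$, this derivative may be computed with $\mu=0$, that
is, in the rotating Kepler problem. There the substitution $w=\rho e^{i\varphi}$,
with $\rho$ real and $\dot\varphi=-2\epsilon\rho^2$, reduces \eqref{ode} to
$\ddot\rho+\rho=0$. The solution starting at $q(\theta)$ therefore has
$\rho=\sin\tau$ and $\varphi(\pi)=\theta-\pi\epsilon$. Hence $T=\pi$ and
$F(q(\theta))=q(\theta-\pi\epsilon)$, and we differentiate at $\epsilon=0$.
\end{proof}

\subsection*{The first $n$ revolutions}

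Now let $K=Ln^{2/3}$ with $L$ large, so that
\[
n\epsilon=L^{-3/2},\qquad 0\le a\le 2/L .
\]
The functions $X$ and $B$ do not involve $n$, and their domain is compact. All
the constants below come from bounds on them and on their first two derivatives.
They are therefore independent of $n$, $\mu$, $\theta$ and $k$, and so is the
meaning of ``$L$ large''.

Put $p_k(\theta)=F^k(q(\theta))$, and let $c$ bound $|X|$ and $\|DX\|$. As long
as the preceding iterates lie in $\cN$, Lemma~\ref{lemF}(b) and the chain rule
give
\[
|p_k-q|\le ck\epsilon,\qquad
|p_k'-q'|\le(1+c\epsilon)^k-1\le e^{ck\epsilon}-1,
\]
where the prime denotes $d/d\theta$. If $cL^{-3/2}<1/4$, it follows by induction
that $p_0,\dots,p_n$ lie in the ball of radius $1/4$ about $q(\theta)$, which is
contained in $\cN$, and that
\begin{equation}\label{close}
p_k=q+\cO(1/L),\qquad p_k'=q'+\cO(1/L),\qquad 0\le k\le n .
\end{equation}

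Consider the ejection solution with angle $\theta$. By Lemma~\ref{lemF}(a) and
the symmetry $w\mapsto-w$, its successive minima of the distance are the points
$(-1)^kp_k$. Between two consecutive ones there is exactly one maximum and no
collision. Put $M_k(\theta)=M(p_k(\theta))$. This is the value of $M$ at the
$k$-th minimum, so it has period $\pi$ in $\theta$. By Lemma~\ref{lemM}, the
angle $\theta$ gives an $n$-EC orbit if and only if
\begin{equation}\label{crit}
M_n(\theta)=0\qquad\text{and}\qquad M_k(\theta)\ne0\quad\text{for }0<k<n .
\end{equation}

\subsection*{The four orbits}

\emph{Zeros of $M_n$.} Since $M_0=0$, Lemma~\ref{lemF}(b),(c) and \eqref{close}
give
\begin{equation}\label{sum}
\frac{M_n(\theta)}{n\mu\epsilon^2}=\frac1n\sum_{k=0}^{n-1}B(p_k(\theta))
=-\frac{15\pi}{4}\sin4\theta+\cO(1/L),
\end{equation}
where the error is bounded in the $C^1$ norm with respect to $\theta$. For $L$
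large, $M_n$ thus has nonzero derivative and changes sign on each interval
$|\theta-m\pi/4|\le\pi/16$, and it does not vanish outside these intervals.
Modulo $\pi$ it has exactly four zeros,
\[
\theta_m=\frac{m\pi}{4}+\cO(1/L),\qquad m=0,1,2,3 .
\]
They are simple, so they depend smoothly on $(L,\mu)$.

\smallskip
\emph{No earlier collision.} Let $0<k<n$. By the Mean Value Theorem there is a
point $\xi$ on the segment $[p_{k-1},p_k]$ such that
\begin{equation}\label{convex}
\frac{M_{k+1}-2M_k+M_{k-1}}{\mu\epsilon^3}
=\frac{B(p_k)-B(p_{k-1})}{\epsilon}=DB(\xi)\,X(p_{k-1}).
\end{equation}
By \eqref{close} and Lemma~\ref{lemF}(c), the right-hand side equals
$-\pi b'(\theta)+\cO(1/L)$. At $\theta=\theta_m$ this is
$(-1)^m15\pi^2+\cO(1/L)$. The sequence $M_0,\dots,M_n$ is therefore strictly
convex or strictly concave. It vanishes at both ends, so it vanishes nowhere
else. By \eqref{crit}, there are exactly four $n$-EC orbits.

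\smallskip
\emph{Symmetry.} Let $w$ be the solution with angle $\theta_m$, and let $\tau^*$
be its collision time. Since $|\dot w(\tau^*)|=1$, we have
$p_n(\theta_m)=q(\theta^*)$, and $\theta^*=m\pi/4+\cO(1/L)$ by \eqref{close}. The
mirror image $\overline{w(\tau^*-\tau)}$ is again an $n$-EC orbit, with initial
velocity $\pm e^{-i\theta^*}$. Its ejection angle is $-m\pi/4+\cO(1/L)$ modulo
$\pi$, so it must be the orbit with index $-m$ modulo $4$. Thus the reflection
fixes the orbits $m=0,2$ and exchanges the orbits $m=1,3$.
Theorem~\ref{main} is proved. \qed

\section{Proof of Theorem \ref{second}}

We repeat the last two subsections, now following the rotation of the points
$p_k$. Constants may depend on $L_0$, and $K\ge L_0n_0^{2/3}$ is as large as we
wish. Both $\epsilon$ and $a$ are $\cO(1/K)$. Put
\[
\psi_k=\theta-k\pi\epsilon,\qquad
\sigma=n\pi\epsilon=\pi L^{-3/2}\le\pi L_0^{-3/2}<\pi/2 .
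\]

By Lemma~\ref{lemF}(b),(c), $F(q(\theta))=q(\theta-\pi\epsilon)+\cO(\epsilon/K)$
in the $C^1$ norm. We add up these errors as in the convergence proof of Euler's
method. Let $d_k=|p_k-q(\psi_k)|+|p_k'-q'(\psi_k)|$. Since
$F=\mathrm{id}+\epsilon X$ with $DX$ and $D^2X$ bounded, there is a constant $c$
such that
\[
d_{k+1}\le(1+c\epsilon)d_k+c\epsilon/K\qquad\text{whenever }d_k\le1/4 .
\]
As $d_0=0$ and $n\epsilon<1/2$, induction gives
$d_k\le((1+c\epsilon)^k-1)/K\le e^{c/2}/K$ for $k\le n$. So the points $p_k$ stay
in $\cN$, criterion \eqref{crit} applies, and $B(p_k)=b(\psi_k)+\cO(1/K)$ in the
$C^1$ norm. The sum in \eqref{sum} is now a Riemann sum with step $\pi\epsilon$,
and we obtain, again in the $C^1$ norm,
\begin{equation}\label{sinc}
\frac{M_n(\theta)}{n\mu\epsilon^2}
=\frac1\sigma\int_0^\sigma b(\theta-s)\,ds+\cO(1/K)
=-\frac{15\pi}{4}\,\frac{\sin2\sigma}{2\sigma}\,\sin(4\theta-2\sigma)+\cO(1/K).
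\end{equation}
The factor $\sin2\sigma/(2\sigma)$ is bounded away from zero. Hence $M_n$ has
exactly four zeros modulo $\pi$, namely $\theta_m=m\pi/4+\sigma/2+\cO(1/K)$.

Fix $\theta=\theta_m$. The numbers $u_k=4\psi_k-m\pi$ decrease with $k$ and
satisfy $|u_k|\le2\sigma+\cO(1/K)$, so they stay in a fixed compact subinterval
of $(-\pi,\pi)$. The increment of $(-1)^mM_k$ at step $k$ has the sign of
\[
\Delta_k=(-1)^mB(p_k)=-\frac{15\pi}{4}\sin u_k+\cO(1/K).
\]
This is negative while $u_k>\pi/4$ and positive once $u_k<-\pi/4$. In between it
increases strictly, because \eqref{convex} now gives
$\Delta_k-\Delta_{k-1}=\epsilon\,(15\pi^2\cos u_k+\cO(1/K))$. The increments are
therefore first negative and then positive, with at most one zero between them.
Since $M_0=M_n=0$, we conclude that $(-1)^mM_k<0$ for $0<k<n$, and \eqref{crit}
holds.

Finally, $\theta^*=\psi_n+\cO(1/K)=m\pi/4-\sigma/2+\cO(1/K)$. The mirror orbit
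has ejection angle $-\theta^*$, so its index is $-m$ modulo $4$, as before. \qed

\medskip
\noindent{\bf Remark.} The derivation of \eqref{sinc} only requires that $\sigma$
be bounded and $K$ large. Its leading term vanishes identically exactly when
$L=(2/j)^{2/3}$, $j=1,2,\dots$ These are the values near which the successive
bifurcations are observed numerically in \cite[Section~8]{MORS}. We do not prove
here that bifurcations occur there.

\section{Results for the Hill problem}

The Hill problem has the same equation of motion with potential
$\Psi=\frac32(\re z)^2+1/|z|$, and its first integral is $K=2\Psi-|dz/dt|^2$.

\begin{cor}
Let $K=Ln^{2/3}$, with $L$ and $n$ as in Theorem~\ref{main} or in
Theorem~\ref{second}. Then the Hill problem has exactly four $n$-EC orbits. Two
are symmetric with respect to the $x$ axis and are exchanged by the reflection in
the $y$ axis. For the other two, the roles of the axes are reversed.
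\end{cor}

The case corresponding to Theorem~\ref{main} is in \cite[Section~8]{MORS}.

\begin{proof}
The term $\frac32(\re z)^2$ is the sum of $\frac12|z|^2$ and the quadratic part
of $G$. Levi-Civita's change, followed by $\zeta=\sqrt{2/K}\,w$ and
$\tau=2\sqrt K\,s$, therefore gives \eqref{ode} with $\mu=1$, $a=0$ and
$\epsilon=K^{-3/2}$. These values are allowed in Lemma~\ref{lemF}, so Sections~4
and~5 apply without change. By \eqref{W0} there is a further symmetry
$w\mapsto iw$, that is, $z\mapsto-z$, which sends the index $m$ to $m+2$.
Composing it with the reflection in the $x$ axis, we see that the reflection in
the $y$ axis sends $m$ to $2-m$ modulo $4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} G. Arioli and J. D. Mireles James, Branches and bifurcations of
ejection-collision orbits in the planar circular restricted three body problem,
\emph{Nonlinearity} 38 (2025), 045010.

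\bibitem{CKM} M. J. Capi\'nski, S. Kepley and J. D. Mireles James, Computer
assisted proofs for transverse collision and near collision orbits in the
restricted three body problem, arXiv:2205.03922.

\bibitem{CL} A. Chenciner and J. Llibre, A note on the existence of invariant
punctured tori in the planar circular restricted three-body problem,
\emph{Ergodic Theory Dynam. Systems} 8$^*$ (1988), 63--72.

\bibitem{Co} C. C. Conley, On some new long periodic solutions of the plane
restricted three body problem, \emph{Comm. Pure Appl. Math.} 16 (1963), 449--467.

\bibitem{FZ} U. Frauenfelder and L. Zhao, Existence of either a periodic
collisional orbit or infinitely many consecutive collision orbits in the planar
circular restricted three-body problem, arXiv:1705.02244.

\bibitem{GLS} M. Guardia, J. Lamas and T. M. Seara, Oscillatory motions,
parabolic orbits and collision orbits in the planar circular restricted
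three-body problem, arXiv:2407.17343.

\bibitem{LL} E. A. Lacomba and J. Llibre, Transversal ejection-collision orbits
for the restricted problem and the Hill's problem with applications,
\emph{J. Differential Equations} 74 (1988), 69--85.

\bibitem{LC} T. Levi-Civita, Sur la r\'esolution qualitative du probl\`eme
restreint des trois corps, \emph{Acta Math.} 30 (1906), 305--327.

\bibitem{Ll} J. Llibre, On the restricted three-body problem when the mass
parameter is small, \emph{Celestial Mech.} 28 (1982), 83--105.

\bibitem{MORS} T. M-Seara, M. Oll\'e, \'O. Rodr\'iguez and J. Soler, Generalized
analytical results on $n$-ejection-collision orbits in the RTBP. Analysis of
bifurcations, \emph{J. Nonlinear Sci.} 33 (2023). Section and theorem numbers
refer to the preprint arXiv:2203.02950.

\bibitem{ORS1} M. Oll\'e, \'O. Rodr\'iguez and J. Soler, Ejection-collision
orbits in the RTBP, \emph{Commun. Nonlinear Sci. Numer. Simul.} 55 (2018),
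298--315.

\bibitem{ORS2} M. Oll\'e, \'O. Rodr\'iguez and J. Soler, Analytical and numerical
results on families of $n$-ejection-collision orbits in the RTBP,
\emph{Commun. Nonlinear Sci. Numer. Simul.} 90 (2020), 105294.

\bibitem{Ru} K. Ruck, Tate homology and powered flybys, arXiv:2203.16991.

\bibitem{Sz} V. Szebehely, \emph{Theory of Orbits: The Restricted Problem of
Three Bodies}, Academic Press, 1967.

\end{thebibliography}

\end{document}
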